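\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\supp}{supp}

\title{Isometric extensions of Anosov flows via Fourier series}
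\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Lefeuvre's version of Brin's theorem, which describes the ergodic components and the mixing of an isometric extension of a volume-preserving Anosov flow in terms of its transitivity group. All the analysis is contained in one statement: once averaged along the flow and the structure group, every weak limit of the Koopman group is a smoothing operator. We prove it with Parseval's identity and integration by parts. Anisotropic spaces, pseudodifferential operators, absolute continuity of foliations and Journ\'e's lemma are not needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout this note, $(\varphi_t)_{t\in\R}$ is a smooth Anosov flow with generator $X_M$ on a closed connected manifold $M$. Thus there are a continuous invariant splitting $TM=\R X_M\oplus\EE^s_M\oplus\EE^u_M$ and constants $C,\lambda>0$ with
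\begin{equation}
\label{equation:anosov}
\|\dd\varphi_t|_{\EE^s_M}\|+\|\dd\varphi_{-t}|_{\EE^u_M}\|\leq Ce^{-\lambda t},\qquad t\geq0.
\end{equation}
The flow is assumed to preserve a smooth probability measure $\mu_M$.

Fix a closed connected Riemannian manifold $F$, with Riemannian measure $\mu_F$, and a \emph{Riemannian fiber bundle} $E\to M$ with fiber $F$, meaning that the structure group is $\Isom(F)$. An \emph{isometric extension} is a smooth flow $(\Phi_t)_{t\in\R}$ on $E$ which maps each fiber $E_x$ isometrically onto $E_{\varphi_tx}$. We write $X_E$ for its generator. Integrating the Riemannian measures of the fibers against $\mu_M$ gives an invariant measure $\mu_E$, and the same recipe gives an invariant measure on any invariant smooth Riemannian subbundle.

Choose a periodic point $x_\star\in M$ and identify $E_{x_\star}$ with $F$. Each orbit homoclinic to that of $x_\star$ carries a holonomy in $\Isom(F)$. These holonomies generate a closed subgroup $H$, the \emph{transitivity group}, whose definition is recalled in \S\ref{ssection:extensions}. Let $\nu$ be the image of $\mu_F$ in the orbit space $H\backslash F$. Our purpose is to give an elementary proof of the main result of \cite{Lef}, in the following slightly stronger form.

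\begin{theorem*}
Let $(\Phi_t)_{t\in\R}$ be an isometric extension as above.
\begin{enumerate}[(a)]
\item \emph{Ergodicity:} The manifold $E$ is partitioned into flow-invariant smooth submanifolds $Q(\pp)$, $\pp\in H\backslash F$. Each $Q(\pp)$ is a smooth Riemannian fiber bundle over $M$ whose fiber is the orbit $\pp\subset F$, and the flow is ergodic on it. There is an open $H$-invariant set $F_0\subset F$ of full measure such that the fibers $\pp\in H\backslash F_0$ are all diffeomorphic to one closed manifold $Q_0$. Pulling back by the map $E\to H\backslash F$ defined by the partition gives a surjective isometry
\[
\Psi:L^2(H\backslash F,\nu)\xrightarrow{\sim}\ker_{L^2}(X_E).
\]
In particular, the flow is ergodic on $E$ exactly when $H$ is transitive on $F$.

\item \emph{Mixing:} Suppose that $(\varphi_t)_{t\in\R}$ is mixing. If the fiber of $Q(\pp)$ admits no Riemannian submersion onto a circle, the flow is mixing on $Q(\pp)$. In particular, it is mixing on $E$ when $H$ is transitive on $F$ and $F$ does not fiber over the circle.
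\end{enumerate}
\end{theorem*}

A few comments on the statement and its proof:

(1) In \cite{Lef}, smoothness, ergodicity and mixing of $Q(\pp)$ are obtained for $\pp\in H\backslash F_0$. Here all orbits are treated at once. Connectedness of $F$, which is tacit in \cite{Lef}, serves only to produce $F_0$; without it, generic orbits in different components may have different dimensions.

(2) In (b), we show that a failure of mixing produces a character of $H$ onto $\Ss^1$, see Lemma \ref{lemma:mixing}. This is a finer obstruction: for instance, it does not occur when $H=\mathrm{O}(2)$ and $F=\Ss^1$.

(3) The proof takes place on the principal bundle of $E$ and involves only scalar functions. Expand a function $f$ in local Fourier series, and let $\tau_r(f)$ be the $\ell^2$ norm of the coefficients whose frequency is at least $r$ and oscillates mainly along the stable direction. For a suitable fixed time $T$, we show that
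\[
\tau_r(f\circ\Phi_T)\leq\tau_{2r}(f)+C_Nr^{-N}\|f\|_{L^2}.
\]
Since volume is preserved, the constant in front of $\tau_{2r}$ is $1$, so the inequality can be iterated indefinitely. The outcome, Proposition \ref{proposition:smoothing}, yields the smoothness of $Q(\pp)$, its ergodicity, and the passage from absence of eigenfunctions to mixing.

(4) The only dynamical input is the stable manifold theorem on $M$, with the resulting local product structure. Not even the ergodicity of $(\varphi_t)_{t\in\R}$ is assumed. \\

The transitivity group and its relation to ergodic components are due to Brin \cite{Bri}, see also \cite{BP} and the recent account in \cite[Section 2]{FFL}. The role of semisimplicity in mixing appears in \cite{Dol}. The classical route to ergodicity is the Hopf argument. It rests on the absolute continuity of the invariant foliations, and a separate regularity theorem is then required to make the components smooth. The proof in \cite{Lef} uses instead the meromorphic continuation of the resolvent on anisotropic spaces \cite{FS,DZ}, along with the non-Abelian Liv\v{s}ic theory of \cite{CL}, Journ\'e's lemma \cite{Jou}, the slice theorem, Stone's formula and the Anosov alternative. The present argument calls on none of these results.

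It does borrow several ideas. Estimating a hyperbolic transfer operator between cones of Fourier modes by integration by parts comes from Baladi and Tsujii \cite{BT}, see also \cite{FR}. The closest precedent for the inequality in (3) is \cite[Section 6]{FRS}, where Faure, Roy and Sj\"ostrand use semiclassical calculus to propagate the regularity of peripheral resonant states of a volume-preserving Anosov diffeomorphism. The inequality can be viewed as a discrete radial estimate in the sense of \cite{DZ}. The use of weak limits, and the fact that they see both directions of time, are due to Babillot \cite{Bab} and Coud\`ene \cite{Cou}. Lemma \ref{lemma:sigma} is a form of the extension from homoclinic orbits found in \cite{Par} and \cite[Lemma 3.6]{CL}. What we add is Proposition \ref{proposition:smoothing}, with its direct proof, and the deduction of the whole Theorem from it. \\

\noindent\textbf{Notations:} The strong stable and unstable leaves of $x\in M$ are $W^{s}(x)$ and $W^u(x)$, and $W^{s,u}_\eps(x)$ are the balls of radius $\eps$ about $x$ in these leaves. We write $p\sim_sq$ (resp. $p\sim_uq$) when the distance between $\Phi_tp$ and $\Phi_tq$ tends to $0$ as $t\to+\infty$ (resp. $t\to-\infty$). Norms and scalar products of functions are those of $L^2$, and $U_tf:=f\circ\Phi_t$. Ergodicity means that the $U_t$ fix only the constants. Mixing means that $U_tf\to0$ weakly as $t\to+\infty$ for each $f\in L^2$ of mean zero.

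\section{Preliminaries}

\subsection{Principal extensions and the transitivity group}
\label{ssection:extensions}

Let $G$ be a compact Lie group. A \emph{principal extension} is a smooth principal $G$-bundle $\pi:P\to M$ together with a smooth flow $(\Phi_t)_{t\in\R}$ which covers $(\varphi_t)_{t\in\R}$ and commutes with the right action of $G$. The group $\R\times G$ then acts on $P$ by $p\mapsto\Phi_t(p)g$. It preserves the probability measure $\mu_P$ built from $\mu_M$ and the Haar measure. Let $\EE^0\subset TP$ be the tangent bundle to its orbits. The generator of the flow and the vector fields given by a basis of the Lie algebra of $G$ form a flow-invariant frame of $\EE^0$, which we declare orthonormal.

We use the local product structure of $M$ in the following form, see \cite[Proposition 6.2.2]{FH}: for each $\eps>0$ there is $\delta>0$ such that
\begin{equation}
\label{equation:product}
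d(x,y)<\delta\quad\Longrightarrow\quad\varphi_tx'\in W^s_\eps(y)\ \text{ for some }x'\in W^u_\eps(x)\text{ and }|t|\leq\eps.
\end{equation}
Let $\gamma_\star$ be the orbit of $x_\star$ and $T_\star$ its least period. Set $\mc{W}^{s,u}:=\bigcup_t\varphi_tW^{s,u}(x_\star)$. The orbits contained in $\mc{H}:=\mc{W}^s\cap\mc{W}^u$ are the \emph{homoclinic orbits}. The next two lemmas are standard, and their short proofs are given in Appendix \ref{appendix}.

\begin{lemma}
\label{lemma:holonomy}
There is a continuous flow-invariant splitting $TP=\EE^0\oplus\EE^s\oplus\EE^u$, where $\EE^s$ and $\EE^u$ obey bounds of the form \eqref{equation:anosov}. For $y\in W^s(x)$ and $p\in P_x$, exactly one point $\Hol^s_{x\to y}p\in P_y$ satisfies $\Hol^s_{x\to y}p\sim_sp$. It lies within $C\eps$ of $p$ if $y\in W^s_\eps(x)$. The same holds with $u$ in place of $s$.
\end{lemma}

\begin{lemma}
\label{lemma:density}
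The set $\mc{H}$ is dense in $M$.
\end{lemma}

By uniqueness, holonomies commute with the action of $G$. Fix $p_\star\in P_{x_\star}$. On each homoclinic orbit $\gamma$, choose $x_1\in W^u(x_\star)$ and $x_2=\varphi_{t_\gamma}x_1\in W^s(x_\star)$; for $\gamma_\star$, take $x_1=x_2=x_\star$ and $t_{\gamma_\star}=T_\star$. Define $\rho(\gamma)\in G$ by
\begin{equation}
\label{equation:rho}
\Hol^s_{x_2\to x_\star}\circ\,\Phi_{t_\gamma}\circ\Hol^u_{x_\star\to x_1}(p_\star g)=p_\star\rho(\gamma)g,\qquad g\in G.
\end{equation}

\begin{definition}
The \emph{transitivity group} $H\leqslant G$ is the closure of the set of finite products of elements $\rho(\gamma)$.
\end{definition}

A closed submonoid of a compact group is a subgroup, so $H$ is a compact Lie group.

Given an isometric extension $E$, we take $G=\Isom(F)$, a compact Lie group by \cite{MS}, and we let $P_x$ be the set of isometries $p:F\to E_x$. The right action is $pg=p\circ g$ and the flow is $p\mapsto\Phi_t\circ p$. This is a principal extension.\footnote{For smoothness, choose $z_1,\dots,z_m\in F$ whose common stabilizer is trivial. Then $g\mapsto(gz_1,\dots,gz_m)$ embeds $G$ in $F^m$, so a smooth family of isometries of $F$ is a smooth map into $G$.} As $p\sim_sq$ implies $p(z)\sim_sq(z)$ for all $z\in F$, and likewise for $\sim_u$, the holonomies of $P$ are given by composition with those of $E$. Hence $H$ is the group defined in \cite{Lef}, once $F$ is identified with $E_{x_\star}$ by $p_\star$.

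\subsection{Weak limits of the Koopman group}
\label{ssection:limits}

In this paragraph, $P$ is an arbitrary principal extension, of dimension $n$. A \emph{mollifier} is an operator
\[
Sf(p):=\int_{\R\times G}\psi(t,g)\,f(\Phi_t(p)g)\,\dd t\,\dd g,
\]
where $\psi\in C^\infty_{c}(\R\times G)$ is nonnegative, has integral $1$, and is invariant under inversion and conjugation. Suitable functions of the distance to the identity, for a bi-invariant metric, provide such $\psi$ with arbitrarily small support. A mollifier is a self-adjoint contraction of $L^2(P)$ which commutes with the action of $\R\times G$. Moreover $Sf\to f$ in $L^2$ as $\supp\psi$ shrinks to the identity.

A \emph{weak limit} is an operator $L=\lim U_{t_m}$ in the weak operator topology, where $t_m\to+\infty$. Every sequence of times tending to $+\infty$ has a subsequence along which such a limit exists. Note that $L^*=\lim U_{-t_m}$. A bounded operator commuting with all the $U_t$ commutes with $L$ and $L^*$. This applies to $S$ and to each $U_t$, and therefore to $L$ itself. So $L$ is normal, and
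\begin{equation}
\label{equation:normal}
\|Lf\|=\|L^*f\|,\qquad f\in L^2(P).
\end{equation}

\begin{proposition}
\label{proposition:smoothing}
For any weak limit $L$ and any mollifier $S$, the operator $LS$ maps $L^2(P)$ continuously into $C^\infty(P)$. In particular, it is compact on $L^2(P)$.
\end{proposition}

The proof uses the following form of integration by parts \cite[Theorem 7.7.1]{Hor}. Let $A$ be a smooth compactly supported density on a manifold, $\Theta$ a smooth $\R^m$-valued map defined near $\supp A$, and $\mc{C}\subset\R^m$ a closed cone. If $k\cdot\Theta$ has no critical point in $\supp A$ for any $k\in\mc{C}\setminus\{0\}$, then for every $N$,
\begin{equation}
\label{equation:phase}
\Big|\int e^{ik\cdot\Theta}A\Big|\leq C_N(1+|k|)^{-N},\qquad k\in\mc{C}.
\end{equation}
The bound is uniform if $A$ and $\Theta$ depend smoothly on a parameter in a compact manifold and the hypothesis holds on the joint support of $A$, assumed compact.

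\begin{proof}
\emph{Step 1: Local Fourier series.} For $\xi\in T^*P$ and $\bullet\in\{s,u,0\}$, let $|\xi|_\bullet$ be the norm of the restriction of $\xi$ to $\EE^\bullet$. The maximum of these three continuous seminorms is a norm. Cover $P$ by finitely many charts $\kappa_j:O_j\to(-\pi,\pi)^n$ and fix points $p_j\in O_j$. For $a=(j,k)$ with $k\in\R^n$, put
\[
\xi_a:=\dd(k\cdot\kappa_j),\qquad|a|_\bullet:=|\xi_a(p_j)|_\bullet,\qquad|a|:=\max(|a|_s,|a|_u,|a|_0).
\]
Thus $|a|$ is comparable to $|k|$. By continuity and homogeneity in $k$, the charts can be taken so small that
\begin{equation}
\label{equation:constant}
\big|\,|\xi_a(p)|_\bullet-|a|_\bullet\big|\leq|a|/10,\qquad p\in O_j,\quad\bullet\in\{s,u,0\}.
\end{equation}
Choose real functions $\beta_j\in C^\infty_c(O_j)$ with $\sum_j\beta_j^2=1$, and let $m_j$ be the density, with respect to $\mu_P$, of the Lebesgue measure of the chart $\kappa_j$. Let $I$ be the set of indices $a=(j,k)$ with $k\in\Z^n$, and define
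\[
e_a:=c_j\,e^{ik\cdot\kappa_j},\qquad c_j:=(2\pi)^{-n/2}\beta_j\,m_j^{1/2}.
\]
Parseval's identity on the cube gives $\sum_k|\langle f,e_{(j,k)}\rangle|^2=\|\beta_jf\|^2$. Summing over $j$, we see that $f\mapsto(\langle f,e_a\rangle)_{a\in I}$ is an isometry of $L^2(P)$ into $\ell^2(I)$. Its adjoint is a left inverse of norm $1$, that is,
\begin{equation}
\label{equation:frame}
f=\sum_{a\in I}\langle f,e_a\rangle e_a,\qquad\Big\|\sum_{a\in I}z_ae_a\Big\|^2\leq\sum_{a\in I}|z_a|^2.
\end{equation}
The three sets $I^\bullet:=\{a\in I~|~|a|_\bullet=|a|\}$ cover $I$. \\

\emph{Step 2: One time step.} Fix $T>0$ such that $\dd\Phi_T$ contracts $\EE^s$, and $\dd\Phi_{-T}$ contracts $\EE^u$, by a factor of at least $4$. If $\eta\in T^*_{\Phi_Tp}P$ and $\xi=\eta\circ\dd\Phi_T\in T^*_pP$, then
\begin{equation}
\label{equation:covectors}
|\eta|_s\geq4|\xi|_s,\qquad|\eta|_u\leq|\xi|_u,\qquad|\eta|_0=|\xi|_0.
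\end{equation}
We claim that for all $N$,
\begin{equation}
\label{equation:matrix}
|\langle U_Te_b,e_a\rangle|\leq C_N(1+|a|+|b|)^{-N}\quad\text{if }a\in I^s,\text{ and either }b\notin I^s\text{ or }|b|\leq2|a|.
\end{equation}
Write $a=(j,k)$ and $b=(j',k')$. For such a pair, $(k,k')$ lies in the closed cone of $\R^{2n}$ defined by
\begin{equation}
\label{equation:cone}
|a|_s=|a|\quad\text{and}\quad\big(\max(|b|_u,|b|_0)=|b|\ \text{ or }\ |b|\leq2|a|\big).
\end{equation}
The scalar product in \eqref{equation:matrix} is an oscillatory integral with amplitude $c_j\,(c_{j'}\circ\Phi_T)\,\mu_P$ and phase $k'\cdot\kappa_{j'}\circ\Phi_T-k\cdot\kappa_j$. Suppose that, for some real $(k,k')$ satisfying \eqref{equation:cone}, the phase has a critical point $p$ in the support of the amplitude. Then \eqref{equation:covectors} applies to $\xi=\xi_a(p)$ and $\eta=\xi_b(\Phi_Tp)$. Together with \eqref{equation:constant}, it gives
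\[
\tfrac{11}{10}|b|\geq|\eta|_s\geq4|\xi|_s\geq\tfrac{36}{10}|a|,\qquad\text{so that}\quad|b|\geq3|a|,
\]
and then, for $\bullet\in\{u,0\}$,
\[
|b|_\bullet\leq|\eta|_\bullet+\tfrac1{10}|b|\leq|\xi|_\bullet+\tfrac1{10}|b|\leq\tfrac{11}{10}|a|+\tfrac1{10}|b|\leq\tfrac12|b|.
\]
Either alternative in \eqref{equation:cone} now forces $k=k'=0$. Hence \eqref{equation:matrix} follows from \eqref{equation:phase}. \\

\emph{Step 3: Iteration.} For $r\geq1$, let $I^s_r:=\{a\in I^s~|~|a|\geq r\}$ and consider the seminorm
\[
\tau_r(f):=\Big(\sum_{a\in I^s_r}|\langle f,e_a\rangle|^2\Big)^{1/2}\leq\|f\|.
\]
Using \eqref{equation:frame}, split $f=f'+f''$, where $f':=\sum_{b\in I^s_{2r}}\langle f,e_b\rangle e_b$. Since $U_T$ is unitary, $\tau_r(U_Tf')\leq\|f'\|\leq\tau_{2r}(f)$. Every pair $a\in I^s_r$, $b\notin I^s_{2r}$ is covered by \eqref{equation:matrix}, so the Cauchy--Schwarz inequality gives, for all $N$,
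\[
\tau_r(U_Tf'')^2\leq\|f\|^2\sum_{a\in I^s_r}\ \sum_{b\notin I^s_{2r}}|\langle U_Te_b,e_a\rangle|^2\leq C_N^2\,r^{-2N}\|f\|^2,
\]
with a new constant $C_N$. We have obtained
\[
\tau_r(U_Tf)\leq\tau_{2r}(f)+C_Nr^{-N}\|f\|.
\]
Let $N\geq1$ and write $t=mT+t_0$, with $m\in\Z_{\geq0}$ and $t_0\in[0,T]$. Applying this inequality $m$ times and summing a geometric series, we find
\[
\tau_r(U_tf)\leq\tau_{2^mr}(U_{t_0}f)+2C_Nr^{-N}\|f\|.
\]
The set $\{U_{t_0}f~|~t_0\in[0,T]\}$ is compact in $L^2$, so the first term on the right tends to $0$ as $t\to+\infty$. Taking $r=|a|$, we get $|\langle Lf,e_a\rangle|\leq2C_N|a|^{-N}\|f\|$ for all $a\in I^s_1$ and $f\in L^2$. In other words,
\begin{equation}
\label{equation:decay}
\|L^*e_a\|\leq C_N'(1+|a|)^{-N}
\end{equation}
for $a\in I^s$. Reversing time exchanges $s$ with $u$ and $L$ with $L^*$, so $\|Le_a\|$ obeys the same bound on $I^u$. By \eqref{equation:normal}, the estimate \eqref{equation:decay} holds on all of $I^s\cup I^u$. \\

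\emph{Step 4: The neutral directions.} For $a=(j,k)\in I^0$, the number $Se_a(p)$ is an oscillatory integral in $(t,g)$ with phase $k\cdot\kappa_j(\Phi_t(p)g)$. The differential of $(t,g)\mapsto\Phi_t(p)g$ maps onto $\EE^0$, and $|\xi_a|_0\geq\frac9{10}|a|$ on $O_j$ by \eqref{equation:constant}. So \eqref{equation:phase} applies on the cone $\{|a|_0=|a|\}$, uniformly in $p$, and $\|Se_a\|$ decays faster than any power of $|a|$ on $I^0$.

Since $S$ and $L^*$ are commuting contractions, we conclude that $\|SL^*e_a\|$ decays faster than any power of $|a|$ on all of $I$. On the other hand, $\|e_a\|_{C^\ell}\leq C_\ell(1+|a|)^\ell$. The series
\[
LSf=\sum_{a\in I}\langle f,SL^*e_a\rangle\,e_a
\]
therefore converges in every $C^\ell(P)$, and $\|LSf\|_{C^\ell}\leq C'_\ell\|f\|$. Compactness follows from the Arzel\`a--Ascoli theorem.
\end{proof}

The Proposition enters the rest of the note only through the following two consequences.

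\begin{corollary}
\label{corollary:tools}
\leavevmode
\begin{enumerate}[(i)]
\item If $f\in L^2(P)$ is flow-invariant, then $Sf$ is smooth and flow-invariant for every mollifier $S$.
\item Let $V\subset L^2(P)$ be a closed subspace preserved by all the $U_t$ and all mollifiers. If $U_tf$ does not tend weakly to $0$ as $t\to+\infty$ for some $f\in V$, then $V$ contains a smooth function $u\neq0$ with $U_tu=e^{i\omega t}u$ for some $\omega\in\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The function $Sf$ is flow-invariant, so $Sf=LSf$ for any weak limit $L$.

(ii) There is a weak limit $L$ with $Lf\neq0$, and then a mollifier $S$ with $LSf\neq0$. The operator $B:=LS$ is compact and normal, and both $B$ and $B^*$ preserve $V$. Hence $B^*B=BB^*$ has a nonzero finite-dimensional eigenspace in $V$, for a positive eigenvalue. This space lies in the range of $B$, so it consists of smooth functions. It is preserved by the unitary group $(U_t)_{t\in\R}$, which therefore has an eigenvector in it.
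\end{proof}

\subsection{Generic orbits of isometric actions}

The set $F_0$ has nothing to do with the dynamics. It is provided by the classical principal orbit theorem \cite[Section 2.8]{DK}, and the part we need follows from a standard nearest point argument.

\begin{lemma}
\label{lemma:generic}
Let $H\leqslant\Isom(F)$ be a closed subgroup. There is a closed subgroup $K_0\leqslant H$ such that the $H$-invariant set $F_0$ of points whose stabilizer is conjugate to $K_0$ is open and has full measure.
\end{lemma}

\begin{proof}
Among the stabilizers $H_z$ of least dimension, let $K_0$ be one with the fewest connected components. Any stabilizer contained in a conjugate of $K_0$ is then equal to that conjugate. Let $O\subset F_0$ be an orbit. If $z\in F$ has a unique nearest point $z'$ in $O$, then $H_z\leqslant H_{z'}$, and so $z\in F_0$.

The nearest point is unique in a tubular neighborhood of $O$, so $F_0$ is open. It is also unique at each $z\notin O$ where $d(\cdot,O)$ is differentiable, because every unit speed minimizing geodesic from $O$ to $z$ arrives with velocity $\nabla d(\cdot,O)$. As $F$ is connected, $d(\cdot,O)$ is a Lipschitz function on $F$, and it is differentiable almost everywhere by Rademacher's theorem.
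\end{proof}

\section{Proof of the Theorem}

\subsection{Ergodicity}

We first reduce the structure group of a principal extension $P$ to $H$. We will use repeatedly that a continuous flow-invariant map on a compact invariant set takes the same value at $p$ and $q$ whenever $p\sim_sq$ or $p\sim_uq$. This is immediate from uniform continuity.

\begin{lemma}
\label{lemma:sigma}
There is a continuous flow-invariant map $\sigma:P\to H\backslash G$ such that $\sigma(p_\star)=H$ and $\sigma(pg)=\sigma(p)g$ for all $p\in P$, $g\in G$.
\end{lemma}

\begin{proof}
If $p$ lies over $\mc{W}^u$, then $p\sim_u\Phi_t(p_\star g)$ for some $(t,g)\in\R\times G$, and we set $\sigma^u(p):=Hg$. To see that this is well defined, suppose $\Phi_t(p_\star g)\sim_u\Phi_{t'}(p_\star g')$. The projections of these two points are asymptotic and lie on $\gamma_\star$, so they coincide. By Lemma \ref{lemma:holonomy}, the two points are then equal. Thus $t-t'=mT_\star$ for some $m\in\Z$, and $g'=\rho(\gamma_\star)^mg\in Hg$. By construction, $\sigma^u$ is $G$-equivariant and invariant under the flow and the unstable holonomies. Define $\sigma^s$ over $\mc{W}^s$ in the same way.

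Let $\gamma$ be a homoclinic orbit and $p:=\Hol^u_{x_\star\to x_1}(p_\star g)$. By \eqref{equation:rho}, we have $\Phi_{t_\gamma}p\sim_sp_\star\rho(\gamma)g$, so $\sigma^s(p)=H\rho(\gamma)g=Hg=\sigma^u(p)$. Hence $\sigma^s$ and $\sigma^u$ agree over $\mc{H}$. Call $\sigma$ their common restriction.

By Lemma \ref{lemma:density}, it is enough to show that $\sigma$ is uniformly continuous. Let $p,q$ lie over $x,y\in\mc{H}$ and be sufficiently close, and take $x'$ and $t$ as in \eqref{equation:product}. The point $x'$ belongs to both $\mc{W}^u$ and $\mc{W}^s$, so it is homoclinic. Consequently
\[
p':=\Hol^s_{\varphi_tx'\to y}\circ\,\Phi_t\circ\Hol^u_{x\to x'}(p)\in P_y
\]
satisfies $\sigma(p')=\sigma(p)$. It is also within $C\eps$ of $p$. So $q=p'g$ with $g$ uniformly close to the identity, and $\sigma(q)=\sigma(p)g$ is uniformly close to $\sigma(p)$.
\end{proof}

\begin{lemma}
\label{lemma:reduction}
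The map $\sigma$ is smooth, and $R:=\sigma^{-1}(\{H\})\subset P$ is a flow-invariant smooth principal $H$-bundle over $M$.
\end{lemma}

\begin{proof}
Take a smooth embedding $v:H\backslash G\to\R^m$ and a mollifier $S$. The components of $v\circ\sigma$ are flow-invariant, and
\[
S(v\circ\sigma)=v_\psi\circ\sigma,\qquad v_\psi(y):=\int\psi(t,g)\,v(yg)\,\dd t\,\dd g.
\]
This continuous map is smooth by Corollary \ref{corollary:tools}(i). If $\supp\psi$ is close enough to the identity, then $v_\psi$ is $C^1$-close to $v$, so it is again an embedding. Hence $\sigma$ is smooth. By equivariance, $\sigma$ is a submersion on every fiber of $P$, and $R$ meets every fiber in exactly one $H$-orbit. So $R$ is a smooth principal $H$-subbundle.
\end{proof}

Thus $R$ is itself a principal extension, with group $H$ and probability measure $\mu_R$, and \S\ref{ssection:limits} applies to it.

\begin{lemma}
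\label{lemma:ergodic}
The flow is ergodic on $R$.
\end{lemma}

\begin{proof}
By Corollary \ref{corollary:tools}(i), every invariant function in $L^2(R)$ is a limit of smooth ones. So let $f$ be smooth and invariant. Holonomies preserve $\sigma$, hence $R$, and they preserve $f$ as well. By \eqref{equation:rho}, we get $f(p_\star\rho(\gamma)h)=f(p_\star h)$ for all homoclinic orbits $\gamma$ and all $h\in H$. By the definition of $H$, the function $f$ is constant on the fiber $p_\star H$. Each point of $R$ over $\mc{H}$ is backward asymptotic to some $\Phi_t(p_\star h)$ with $h\in H$. So $f$ is constant over $\mc{H}$, and therefore everywhere.
\end{proof}

We return to the isometric extension $E$, with $P$ as in \S\ref{ssection:extensions}. Points of $R$ are now isometries $p:F\to E_x$. The evaluation map
\begin{equation}
\label{equation:evaluation}
R\times F\to E,\qquad(p,z)\mapsto p(z),
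\end{equation}
identifies $E$ with the associated bundle $R\times_HF$. It intertwines $\Phi_t\times\mathrm{id}$ with $\Phi_t$, and it sends $\mu_R\otimes\mu_F$ to $\mu_E$. For an orbit $\pp\in H\backslash F$, define
\[
Q(\pp):=\{p(z)~|~p\in R,\ z\in\pp\}=R\times_H\pp.
\]
These sets are flow-invariant and partition $E$. The orbit $\pp$ is a closed submanifold of $F$ on which $H$ acts by isometries. In the local trivializations of $E$ given by sections of $R$, the set $Q(\pp)$ is a product with fiber $\pp$. So it is a smooth submanifold and a Riemannian fiber bundle. Over $\mc{H}$, it is obtained by transporting $\pp$ with holonomies, and it is the closure of this part. It therefore coincides with the set constructed in \cite{Lef}.

\begin{lemma}
\label{lemma:components}
The flow is ergodic on each $Q(\pp)$, and $\Psi$ is a surjective isometry.
\end{lemma}

\begin{proof}
Fix $z\in\pp$. The map $p\mapsto p(z)$ identifies $R/H_z$ with $Q(\pp)$ and commutes with the flow. The only $H$-invariant probability measure on $\pp$ is the normalized Riemannian one, so this map sends $\mu_R$ to the normalized measure of $Q(\pp)$. Being a factor of $R$, the flow on $Q(\pp)$ is ergodic.

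We view $L^2(H\backslash F,\nu)$ as the space of $H$-invariant elements $v\in L^2(F)$. By definition, $(\Psi v)(p(z))=v(z)$ for $p\in R$. The properties of \eqref{equation:evaluation} show that $\Psi$ is an isometry into $\ker_{L^2}(X_E)$. Conversely, let $f\in\ker_{L^2}(X_E)$ and set $\tilde f(p,z):=f(p(z))$. The coefficients of $\tilde f(p,\cdot)$ in an orthonormal basis of $L^2(F)$ are flow-invariant functions of $p\in R$, hence constants. So $\tilde f(p,z)=v(z)$ almost everywhere, for some $v\in L^2(F)$. The identity $\tilde f(ph,z)=\tilde f(p,hz)$ shows that $v$ is $H$-invariant, and $f=\Psi v$.
\end{proof}

\subsection{Mixing}

\begin{lemma}
\label{lemma:mixing}
Suppose that $(\varphi_t)_{t\in\R}$ is mixing, and let $K\leqslant H$ be a closed subgroup. If the flow on $R/K$ is not mixing, there is a smooth surjective homomorphism $\chi:H\to\Ss^1$ which is trivial on $K$.
\end{lemma}

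\begin{proof}
Apply Corollary \ref{corollary:tools}(ii) to the space of $K$-invariant functions of mean zero in $L^2(R)$. We obtain in this space a smooth $u\neq0$ with $U_tu=e^{i\omega t}u$. Since the flow on $R$ is ergodic, $\omega\neq0$ and $|u|$ is constant, say $|u|=1$. For $h\in H$, the function $p\mapsto u(ph)/u(p)$ is flow-invariant, so it equals a constant $\chi(h)$. This defines a smooth homomorphism $\chi:H\to\Ss^1$, trivial on $K$.

If $\chi$ is not onto, its image is finite, of order $m$ say. Then $u^m$ is $H$-invariant and descends to a function $w$ on $M$ with $|w|=1$ and $w\circ\varphi_t=e^{im\omega t}w$. As $m\omega\neq0$, the mean of $w$ is zero, whereas $|\langle w\circ\varphi_t,w\rangle|=1$ for all $t$. This contradicts the mixing of $(\varphi_t)_{t\in\R}$.
\end{proof}

\begin{proof}[Proof of the Theorem]
(a) The submanifolds $Q(\pp)$ were constructed above, and Lemma \ref{lemma:components} gives their ergodicity and the isometry $\Psi$. Lemma \ref{lemma:generic} provides $F_0$, with $Q_0=H/K_0$. If $H$ is transitive, $L^2(H\backslash F,\nu)$ consists of the constants. If it is not, the distance to an orbit is a nonconstant continuous $H$-invariant function on $F$. This proves the last assertion of (a).

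(b) Let $z\in\pp$ and assume that the flow on $Q(\pp)\simeq R/H_z$ is not mixing. Take $\chi$ as in Lemma \ref{lemma:mixing}, with $K=H_z$. Then $\theta(hz):=\chi(h)$ defines a smooth surjection $\theta:\pp\to\Ss^1$ such that $\theta\circ h=\chi(h)\theta$. Since $H$ acts transitively and isometrically on $\pp$, the norm $|\dd\theta|$ is a constant $c$. We have $c>0$, for otherwise $\theta$ would take finitely many values. So $\theta$ is a Riemannian submersion onto the circle of length $2\pi/c$. This proves the first assertion. A submersion of a closed manifold onto the circle is a fiber bundle, and $Q(\pp)=E$ when $H$ is transitive, so the second assertion follows.
\end{proof}

\subsection{Principal bundles}

Lemmas \ref{lemma:sigma}, \ref{lemma:reduction}, \ref{lemma:ergodic} and \ref{lemma:mixing} hold for any compact Lie group $G$. Taking $K$ trivial in the last one, we obtain at no further cost:

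\begin{corollary}
Every principal extension $P$ contains a flow-invariant smooth principal $H$-bundle $R$ on which the flow is ergodic. If $(\varphi_t)_{t\in\R}$ is mixing and $H$ has no continuous homomorphism onto $\Ss^1$, for example if $H$ is semisimple, then the flow is mixing on $R$.
\end{corollary}

\appendix

\section{Two standard facts on Anosov flows}
\label{appendix}

\begin{proof}[Proof of Lemma \ref{lemma:holonomy}]
Let $\alpha$ be a smooth principal connection form on $P$ and let $X_P$ generate the flow. Since the flow commutes with $G$, the Lie derivative $\mc{L}_{X_P}\alpha$ vanishes on vertical vectors. So if $w\in TP$ and $\dd\pi(w)\in\EE^s_M$, then for $t\geq0$,
\[
\Big|\frac{\dd}{\dd t}\alpha(\dd\Phi_tw)\Big|=|(\mc{L}_{X_P}\alpha)(\dd\Phi_tw)|\leq Ce^{-\lambda t}|\dd\pi(w)|.
\]
Hence $\alpha^s(w):=\lim_{t\to+\infty}\alpha(\dd\Phi_tw)$ exists. The form $\alpha^s$ on $\dd\pi^{-1}(\EE^s_M)$ is continuous, flow-invariant and $G$-equivariant, and it agrees with $\alpha$ on vertical vectors. Its kernel $\EE^s$ thus projects isomorphically onto $\EE^s_M$. Integrating the bound above from $t$ to $+\infty$ gives $|\dd\Phi_tw|\leq Ce^{-\lambda t}|w|$ on $\EE^s$. Reversing time gives $\EE^u$, and hence the splitting.

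A smooth path of length $\ell$ from $x$ to $y$ in $W^s(x)$ lifts to a path tangent to $\EE^s$ starting at $p$; this amounts to solving an equation $\dot g=A(t)g$ in $G$, with $A$ continuous. The image of the lift under $\Phi_t$ has length at most $C\ell e^{-\lambda t}$, so its endpoint has the properties required of $\Hol^s_{x\to y}p$. Finally, $q\sim_sqg$ is impossible unless $g$ is the identity, because $G$ acts freely on the compact manifold $P$ and commutes with the flow. This gives uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:density}]
Let $A$ be the closure of $\mc{W}^s$. Fix $\eps$ and $\delta$ as in \eqref{equation:product}, and let $N$ be the open $\delta$-neighborhood of $A$. For each $x\in N$, the disk $W^u_\eps(x)$ meets $\mc{W}^s$. Therefore $\varphi_{-t}N$ lies within distance $C\eps e^{-\lambda t}$ of $A$. Since $\mu_M$ is invariant, letting $t\to+\infty$ gives $\mu_M(N)\leq\mu_M(A)$. The open set $N\setminus A$ is then null, hence empty. So $A$ is open and closed, and $A=M$. In the same way, $\mc{W}^u$ is dense. Applying \eqref{equation:product} to $x\in\mc{W}^u$ and $y\in\mc{W}^s$ close to a given point produces a nearby point $x'\in\mc{H}$.
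\end{proof}

\end{document}
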